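\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\hat{\mathbb Z}_p}
\newcommand{\Fp}{\mathbb Z/p\mathbb Z}

\begin{document}
\title{Twisted $p$-periodicity and maps to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mislin and Talelli which relates
twisted $p$-periodic cohomology to free actions on mod $p$ homology spheres.
The homology sphere is obtained by truncating the homotopy fiber of a single
map to a $p$-adic sphere, and it is finite dimensional.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and a discrete group $G$. A character $\omega:G\to\Zp^\times$
turns the $p$-adic integers into a $G$-module $\Zp(\omega)$, and the twist of a
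$G$-module $M$ is $M_\omega=M\otimes\Zp(\omega)$. We call a module
\emph{bounded} if a power of $p$ annihilates it.

\begin{defi}\label{periodic}
A class $e\in H^n(G;\Zp(\omega))$, $n>0$, is periodic from degree $k>0$ if
$$e\cup-:H^i(G;M)\longrightarrow H^{i+n}(G;M_\omega)$$
is bijective whenever $i\ge k$ and $M$ is a bounded $G$-module. If such a class
exists for some $\omega$, $n$ and $k$, then $G$ has twisted $p$-periodic
cohomology. If one exists with $\omega=1$, then $G$ has $p$-periodic cohomology.
\end{defi}

Note that the powers $e^m\in H^{nm}(G;\Zp(\omega^m))$ of such a class are
periodic from the \emph{same} degree $k$.

A \emph{$\Fp$-homology sphere} is a $CW$-complex with the mod $p$ homology of a
sphere. For a connected complex $B$, the condition $cd_{\Fp}B\le d$ means that
$H^i(B;M)=0$ for all $i>d$ and all $\Fp[\pi_1B]$-modules $M$. Extending work of
Swan \cite{Swan} on finite groups, Mislin and Talelli proved the equivalence of
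a) and c) in the following theorem \cite[Theorem 1.4]{MT}.

\begin{theo}\label{main}
For any group $G$, the following conditions are equivalent.
\begin{itemize}
\item[a)] $G$ has twisted $p$-periodic cohomology.
\item[b)] Some finite dimensional, simply connected, free $G$-$CW$-complex is a
$\Fp$-homology sphere.
\item[c)] Some simply connected, free $G$-$CW$-complex $X$ with
$cd_{\Fp}(X/G)<\infty$ is a $\Fp$-homology sphere.
\end{itemize}
\end{theo}

The purpose of this note is to give a simpler proof, which produces b) directly.
It also yields the untwisted statement \cite[Theorem 1.5]{MT}.

\begin{theo}\label{main2}
The cohomology of $G$ is $p$-periodic if and only if some free $G$-$CW$-complex
$X$ with $cd_{\Fp}(X/G)<\infty$ is a $\Fp$-homology sphere on which every
element of $G$ acts by a map homotopic to the identity.
\end{theo}

The construction runs as follows. After $e$ has been replaced by a power, of
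degree $n$ say, it is induced by an equivariant map from the $(n+k+1)$-skeleton
of $EG$ to a $p$-adic $n$-sphere (Section \ref{spheres}). The homotopy fiber $Y$
of this map has the mod $p$ homology of $S^{n-1}$ below degree $n+k$.
Periodicity makes $H^{n+k}(Y/G;-)$ vanish on $\Fp[G]$-modules, and this allows
us to cut $Y$ off there (Sections \ref{truncation} and \ref{proofs}).

\smallskip
The proof in \cite{MT} adapts the method of Adem and Smith \cite{AS}, and builds
a spherical fibration over $K(G,1)$ one Postnikov stage at a time. It uses
fiberwise joins, fiberwise localization and fiberwise Postnikov sections. A
first induction, which relies on the proof of \cite[Lemma 2.5]{AS}, kills two
differentials on each $k$-invariant; a second, infinite induction and a homotopy
limit follow. Here there is one finite induction, with one ordinary obstruction
cocycle at each step, and there are no fiberwise constructions or Postnikov
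towers. Besides textbook obstruction theory and the Serre spectral sequence, we
use Serre's finiteness theorem and the $p$-completion of a sphere. Both are also
needed in \cite{MT}.

Several ideas are borrowed. That an obstruction with values in a finite homotopy
group of a sphere dies, by symmetry, on passing to a power is the idea of
\cite[Lemma 2.5]{AS}. We apply it to maps instead of fibrations. Letting
$\Zp^\times$ act on a $p$-adic sphere through $K(\Zp,1)$ goes back to Sullivan
\cite[Ch.~4]{Su}. The truncation is a mod $p$ form of an argument of Wall
\cite[Theorem E]{Wall}. The implication c)$\,\Rightarrow\,$a) is the usual Gysin
argument, as in \cite{MT}.

\section{Equivariant cohomology and Thom classes}\label{thomsection}

Throughout, $E$ is a contractible free $G$-$CW$-complex, $K^{(r)}$ is the
$r$-skeleton of a complex $K$, and products carry the compactly generated
topology. For a pair $(A,A')$ of $G$-spaces and a $G$-module $M$, let
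$H^*_G(A,A';M)$ be the cohomology of $(E\times_GA,E\times_GA')$ with local
coefficients $M$. Thus $H_G^*(A;M)$ is $H^*(G;M)$ if $A$ is contractible, and is
$H^*(A/G;M)$ if $A$ is a free $G$-$CW$-complex. There is a multiplicative Serre
spectral sequence
\begin{equation}\label{ss}
H^a(G;H^b(A,A';M))\Longrightarrow H_G^{a+b}(A,A';M).
\end{equation}

\begin{defi}\label{thomdef}
Suppose that $H_*(A,A';\Fp)$ is one dimensional and lies in degree $n$. A Thom
class of $(A,A')$ is an element of $H^n_G(A,A';\Zp(\omega))$, for some $\omega$,
with non-zero image in $H^n(A,A';\Fp)$.
\end{defi}

\begin{lemm}\label{thom}
A pair as in Definition \ref{thomdef} has a Thom class. For every Thom class
$t$, every bounded $G$-module $M$ and every $i$, the map
$$t\cup-:H^i(G;M)\longrightarrow H^{i+n}_G(A,A';M_\omega)$$
is an isomorphism.
\end{lemm}

\begin{proof}
We first ignore the action. By induction on the exponent, $H^*(A,A';M)$ is
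concentrated in degree $n$ for bounded $M$, so $H^n(A,A';-)$ is exact on bounded
groups. In particular the groups $H^*(A,A';\Z/p^s\Z)$ form a tower of
surjections. Its limit is therefore $H^*(A,A';\Zp)$, which is concentrated in
degree $n$ and contains an element $t_0$ with non-zero reduction mod $p$. For
any such $t_0$ and any bounded $M$, the map
\begin{equation}\label{fiberiso}
M\longrightarrow H^n(A,A';M),\qquad x\longmapsto t_0\otimes x,
\end{equation}
is bijective. This is clear if $pM=0$, and follows in general from the five
lemma. In the limit we find that $H^n(A,A';\Zp)$ is $\Zp$-free on $t_0$.

Define $\omega$ by $gt_0=\omega(g)^{-1}t_0$. Then $t_0$ is invariant as an
element of $H^n(A,A';\Zp(\omega))$. It lifts to a Thom class because \eqref{ss}
has a single non-zero row. Finally, if $t_0$ underlies any Thom class $t$, then
\eqref{fiberiso} is a $G$-isomorphism $M\to H^n(A,A';M_\omega)$, and \eqref{ss}
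shows that $t\cup-$ is bijective.
\end{proof}

\section{Maps to $p$-adic spheres}\label{spheres}

Let $T\to\hat T$ be the Bousfield--Kan $p$-completion of a simplicial set $T$;
we do not distinguish simplicial sets from their realizations. Completion is a
functor and $T\to\hat T$ is natural, so a group acting on $T$ acts on $\hat T$.
It turns \emph{mod $p$ equivalences}, that is, maps which are bijective on mod
$p$ homology, into homotopy equivalences \cite[I.5.5]{BK}. For $n\ge2$ the map
$S^n\to\hat S^n$ is a mod $p$ equivalence, and on homotopy groups it is
$\pi_i(S^n)\to\pi_i(S^n)\otimes\Zp$ \cite[VI.5]{BK}.

By a \emph{$p$-adic $n$-sphere}, $n\ge 2$, we mean a $G$-space $S=\hat T$, where
$T$ is a simplicial $G$-set with a fixed base point and a given based mod $p$
equivalence $S^n\to T$, which need not be equivariant. Then $S^n\to S$ is a mod
$p$ equivalence and $\pi_i(S)=\pi_i(S^n)\otimes\Zp$. So $S$ is
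$(n-1)$-connected and $\pi_n(S)=\Zp$. For $0<j<n-1$ the group $\pi_{n+j}(S^n)$
is finite by Serre's theorem \cite{Serre}, and $\pi_{n+j}(S)$ is a quotient of
it. We will twice use that an additive map $\Zp\to\Zp$ is $\Zp$-linear, as it
preserves the subgroups $p^s\Zp$.

We also recall the following from obstruction theory
\cite[Ch.~VI]{Wh}. If $K$ is a $G$-$CW$-complex and $h:K^{(r)}\to S$ is a
$G$-map, then composing $h$ with the attaching maps defines an equivariant
cocycle $o(h):C_{r+1}(K)\to\pi_r(S)$. It is natural for maps of the target and
cellular maps of the source. Suppose that $K$ is free, so that $G$-maps are
sections of $K\times_GS\to K/G$. If $o(h)=0$, then $h$ extends equivariantly
over $K^{(r+1)}$. If $[o(h)]=0$ in $H_G^{r+1}(K;\pi_r(S))$, then $h|K^{(r-1)}$
does.

\begin{defi}\label{spherical}
Let $n\ge2$ and $j\ge1$. A class $e\in H^n(G;\Zp(\omega))$ is $j$-spherical if
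there are a $p$-adic $n$-sphere $S$ with $\pi_n(S)=\Zp(\omega)$ and a $G$-map
$$f:(E^{(n+j)},E^{(n-1)})\longrightarrow(S,*)$$
such that $e$ is the class of the cocycle $u$ whose value on an $n$-cell
$\sigma$ is $[f|\sigma]\in\pi_n(S)$.
\end{defi}

\begin{lemm}\label{start}
Every $e\in H^n(G;\Zp(\omega))$ with $n\ge2$ is $1$-spherical.
\end{lemm}

\begin{proof}
Let $G$ act through $\omega$ on the nerve $B\Zp$ of the discrete group $\Zp$. As
$\Zp$ is torsion-free abelian, its mod $p$ homology is the exterior algebra on
$\Zp/p\Zp$ \cite[V.6.4]{Br}. So the loop $S^1\to B\Zp$ given by $1\in\Zp$ is a
mod $p$ equivalence. Put $T=S^{n-1}\wedge B\Zp$ and $S=\hat T$. The $G$-map
$\Zp(\omega)=\pi_n(T)\to\pi_n(S)=\Zp$ is additive and sends $1$ to $1$, whence
$\pi_n(S)=\Zp(\omega)$.

Choose an equivariant cocycle $u$ representing $e$. Let $f$ collapse
$E^{(n-1)}$, let it represent $u(\sigma)$ on one $n$-cell $\sigma$ from each
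orbit, and extend it to $E^{(n)}$ by equivariance. Since $o(f)=\delta u=0$, it
extends over $E^{(n+1)}$.
\end{proof}

The next lemma is the main step.

\begin{lemm}\label{power}
Let $e\in H^n(G;\Zp(\omega))$ be $j$-spherical, with $n$ even and $0<j<n-1$. Let
$m$ be the order of $\pi_{n+j}(S^n)\otimes\Zp$. Then $e^m$ is
$(j+1)$-spherical.
\end{lemm}

\begin{proof}
Take $S$, $f$ and $u$ as in Definition \ref{spherical}, and put $r=nm+j$. The
completion $S'$ of the smash power $S^{\wedge m}$ is a $p$-adic $nm$-sphere.
The smash product $\pi_n(S)^m\to\pi_{nm}(S')$ is equivariant, is additive in
each variable and sends $(1,\dots,1)$ to $1$. Hence it is the multiplication of
$\Zp$, and $\pi_{nm}(S')=\Zp(\omega^m)$. A permutation of the factors has degree
$1$ on $S^{nm}$, because $n$ is even. It therefore acts trivially on the
quotient $\pi_r(S')$ of $\pi_r(S^{nm})$.

Put $W=E/E^{(n-1)}$, and regard $f$ as a map on $W^{(n+j)}$. Apart from the base
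point, the cells of $V=W^{\wedge m}$ are the products
$\sigma_1\times\dots\times\sigma_m$ of cells of dimension at least $n$. Thus
$V^{(r)}$ lies in the domain of
$$(W^{(n+j)})^{\wedge m}\xrightarrow{\ f\wedge\dots\wedge f\ }S^{\wedge m}
\longrightarrow S'.$$
Let $h:V^{(r)}\to S'$ be the restriction, and put $c=o(h)$. This cocycle
vanishes on the $(r+1)$-cells of $(W^{(n+j)})^{\wedge m}$. Every other
$(r+1)$-cell of $V$ has one factor of dimension $n+j+1$ and $m-1$ factors of
dimension $n$. So $c=c_1+\dots+c_m$, where $c_i$ is supported on the cells whose
large factor is the $i$-th. Since $f$ collapses the boundaries of the $n$-cells,
$$c_1(\sigma_1\times\dots\times\sigma_m)
=o(f)(\sigma_1)\wedge u(\sigma_2)\wedge\dots\wedge u(\sigma_m).$$
Thus $c_1$ is a cross product of equivariant cocycles, and so is itself one.
Moreover $mc_1=0$, because $o(f)$ takes values in a group of order $m$. Let
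$\tau_i$ interchange the first and the $i$-th factor. It commutes with $h$ and
acts trivially on $\pi_r(S')$. Hence $\tau_i^*c=c$, and so $c_i=\tau_i^*c_1$.

Let $\Delta:E\to E^m\to V$ be an equivariant cellular approximation to the
diagonal, followed by the quotient map. Any two $G$-maps $E\to E^m$ are
$G$-homotopic, so $\tau_i\Delta$ is $G$-homotopic to $\Delta$. The obstruction
class of $h\Delta:E^{(r)}\to S'$ is therefore
$$[\Delta^*c]=\sum_{i=1}^m[(\tau_i\Delta)^*c_1]=m[\Delta^*c_1]=0.$$
Consequently $h\Delta|E^{(r-1)}$ extends to a $G$-map $E^{(r+1)}\to S'$. As
$r-1\ge nm$, this map agrees with $h\Delta$ on $E^{(nm)}$. So it collapses
$E^{(nm-1)}$, and its cocycle is $\Delta^*(u\times\dots\times u)$, which
represents $e^m$.
\end{proof}

\section{Truncation of free complexes}\label{truncation}

In this section chains and homology are taken with coefficients $\Fp$.

\begin{lemm}\label{cut}
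Let $q\ge3$, and let $Y$ be a simply connected free $G$-$CW$-complex with
$H^q(Y/G;M)=0$ for all $\Fp[G]$-modules $M$. Then there is a free
$G$-$CW$-complex $X$ of dimension at most $q+1$, with $X^{(q-1)}=Y^{(q-1)}$,
such that $H_i(X)\cong H_i(Y)$ for $i<q$ and $H_i(X)=0$ for $i\ge q$.
\end{lemm}

\begin{proof}
Write $B_q\subset Z_q\subset C_q$ for the cellular boundaries, cycles and chains
of $Y$. The projection $C_q\to C_q/B_q$ is an equivariant cocycle, hence a
coboundary. This says that $\partial:C_q/B_q\to C_{q-1}$ is split injective. So
$Z_q=B_q$, and $C_q/B_q$ is projective over $\Fp[G]$; then so is $B_q$. By
Eilenberg's trick there is a free module $F$ with $B_q\oplus F$ free. Wedge onto
$Y/G$ one disc $e^0\cup e^q\cup e^{q+1}$ for each basis element of $F$. This
changes neither the homotopy type nor the $(q-1)$-skeleton of $Y$, and it lets
us assume that $B_q=Z_q=H_q(Y^{(q)})$ is free.

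The Hurewicz homomorphism $\pi_q(Y^{(q)})\to H_q(Y^{(q)})=B_q$ is onto, since
the attaching maps of the $(q+1)$-cells give additive generators of $B_q$.
Represent each element of a $\Fp[G]$-basis of $B_q$ by a map $S^q\to Y^{(q)}$,
and use that map to attach a free orbit of $(q+1)$-cells to $Y^{(q)}$. In the
resulting complex $X$, the boundary $C_{q+1}(X)\to Z_q$ is bijective, and the
lemma follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
a)$\,\Rightarrow\,$b). Let $e\in H^n(G;\Zp(\omega))$ be periodic from degree
$k$. Passing to a power does not change $k$, so we may assume that $n$ is even
and $n\ge k+3$. By Lemma \ref{start}, followed by Lemma \ref{power} for
$j=1,\dots,k$, we may also assume that $e$ is $(k+1)$-spherical. Put $q=n+k$, so
that $q+1\le 2n-2$. Put $K=E^{(q+1)}$, and let $f:K\to S$ be as in Definition
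\ref{spherical}. Since $S$ is $(n-1)$-connected,
$$H^n_G(S,*;\Zp(\omega))=\operatorname{Hom}_G(\pi_n(S),\Zp(\omega)).$$
The identity map is a Thom class $t$ of $(S,*)$. Its pullback to $K$ is
represented by the cocycle $u$, and so is the restriction of $e$.

Replace $f$ by its mapping path fibration
$$\rho:P=\{(x,\gamma)\in K\times S^{[0,1]}:\gamma(0)=f(x)\}\longrightarrow S,
\qquad\rho(x,\gamma)=\gamma(1).$$
The inclusion $K\to P$ is a $G$-homotopy equivalence. The fiber
$Y=\rho^{-1}(*)$ is $G$-invariant, and $G$ acts freely on it because it maps to
$K$. Since $P$ is $q$-connected and $S$ is $(n-1)$-connected, $Y$ is
$(n-2)$-connected; in particular it is simply connected. In the Serre spectral
sequence $H_a(S,*;H_b(Y;\Z))\Rightarrow H_{a+b}(P,Y;\Z)$, a non-zero term with
$b>0$ has $a+b\ge 2n-1$. Hence $H_i(P,Y;\Z)\to H_i(S,*;\Z)$ is bijective for
$i\le2n-2$ and onto for $i=2n-1$. This has two consequences. The first is that
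\begin{equation}\label{low}
\tilde H_i(Y)\cong H_{i+1}(P,Y)\cong H_{i+1}(S,*)\qquad(i<q)
\end{equation}
as $G$-modules, with coefficients $\Z$ or $\Fp$. The second, by \eqref{ss} and
Lemma \ref{thom}, is that for every $\Fp[G]$-module $M$ the product with
$\rho^*t$ is an isomorphism
$$H^{i-n}(G;M)\cong H_G^i(S,*;M_\omega)\cong H^i_G(P,Y;M_\omega)
\qquad(i\le q+1).$$
The exact sequence of the pair $(P,Y)$ therefore contains the segment
\begin{multline*}
H^k(G;M)\xrightarrow{e\cup-}H^q_G(K;M_\omega)\longrightarrow
H^q_G(Y;M_\omega)\\
\longrightarrow H^{k+1}(G;M)\xrightarrow{e\cup-}H_G^{q+1}(K;M_\omega).
\end{multline*}
Restriction from $E$ to $K$ is bijective on $H_G^q$ and injective on
$H_G^{q+1}$. So, by periodicity, the first arrow is onto and the last is
injective. Thus $H_G^q(Y;M_\omega)=0$, and every $\Fp[G]$-module has the form
$M_\omega$.

Now apply Lemma \ref{cut} to the singular complex of $Y$, which is a free
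$G$-$CW$-complex. The resulting free complex $X$ is simply connected, has
dimension at most $q+1$, and by \eqref{low} has the mod $p$ homology of
$S^{n-1}$.

\smallskip
b)$\,\Rightarrow\,$c) is clear.

\smallskip
c)$\,\Rightarrow\,$a). Let $X$ have the mod $p$ homology of $S^{n-1}$, let
$cd_{\Fp}(X/G)\le d$, and let $CX$ be the cone on $X$. By Lemma \ref{thom} the
pair $(CX,X)$ has a Thom class $t$. Let $e$ be its image in
$H^n_G(CX;\Zp(\omega))=H^n(G;\Zp(\omega))$. By induction on the exponent,
$H_G^i(X;M)=0$ for $i>d$ and all bounded $G$-modules $M$. Hence, for such $M$
and $i>d$, both maps in
$$H^i(G;M)\xrightarrow{t\cup-}H_G^{i+n}(CX,X;M_\omega)\longrightarrow
H^{i+n}(G;M_\omega)$$
are bijective. Their composite is $e\cup-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The proof of c)$\,\Rightarrow\,$a) did not use that $X$ is simply connected. If
$G$ acts on $X$ by maps homotopic to the identity, it acts trivially on
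$H^n(CX,X;\Zp)$, so the character found in Lemma \ref{thom} is trivial.

Conversely, run the proof of a)$\,\Rightarrow\,$b) with $\omega=1$. The complex
$X$ has the same $n$-skeleton as the singular complex of $Y$. So it is
$(n-2)$-connected, and by \eqref{low} we have $\pi_{n-1}(X)=\Zp$ with trivial
action. The element $1$ is a mod $p$ equivalence $\iota:S^{n-1}\to X$ with
$g\iota\simeq\iota$ for all $g\in G$. Let $\hat X$ be the completion of the
singular complex of $X$. Then $\hat\iota$ is a homotopy equivalence and
$\hat g\hat\iota\simeq\hat\iota$, so each $\hat g$ is homotopic to the identity.
By \eqref{ss}, $H^*_G(\hat X;M)\cong H_G^*(X;M)$ for all $\Fp[G]$-modules $M$.
Hence the simply connected free complex $E\times\hat X$ has the required
properties.
\end{proof}

\section{Some remarks}

The proof controls the dimensions. Suppose that $e$ is periodic from degree $k$
and has even degree $n\ge k+3$. Let $m$ be the product of the orders of the
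$p$-primary parts of the stable stems $\pi_1^s,\dots,\pi_k^s$. Then the complex
in Theorem \ref{main}\,b) can be taken to have the mod $p$ homology of
$S^{nm-1}$ and dimension at most $nm+k+1$.

Completion is needed only because the coefficients are $p$-adic. Suppose that
$e\in H^n(G;\Z)$ induces periodicity in high degrees for all $G$-modules. In
Sections \ref{spheres}--\ref{proofs} one may then take $S=S^n$ with the trivial
action, omit the completions, and write $\Z$ for both $\Zp$ and $\Fp$; the Thom
isomorphism for $(S,*)$ becomes the suspension isomorphism. The outcome is a
finite dimensional free $G$-$CW$-complex homotopy equivalent to a sphere, whose
existence is due to Adem and Smith \cite[Corollary 2.10]{AS}.

\begin{thebibliography}{9}

\bibitem{AS} A. Adem and J. H. Smith, \emph{Periodic complexes and group
actions}, Ann. of Math. (2) \textbf{154} (2001), 407--435.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions
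and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math.
87, Springer, 1982.

\bibitem{MT} G. Mislin and O. Talelli, \emph{Groups with twisted $p$-periodic
cohomology}, arXiv:1406.0460 (2014).

\bibitem{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es.
Applications}, Ann. of Math. (2) \textbf{54} (1951), 425--505.

\bibitem{Su} D. Sullivan, \emph{Geometric topology: localization, periodicity
and Galois symmetry. The 1970 MIT notes} (A. Ranicki, ed.), Springer, 2005.

\bibitem{Swan} R. G. Swan, \emph{Periodic resolutions for finite groups}, Ann.
of Math. (2) \textbf{72} (1960), 267--291.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for $CW$-complexes},
Ann. of Math. (2) \textbf{81} (1965), 56--69.

\bibitem{Wh} G. W. Whitehead, \emph{Elements of homotopy theory}, Graduate Texts
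in Math. 61, Springer, 1978.

\end{thebibliography}
\end{document}
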